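# Fundamental groups of Sasakian–Einstein 5-manifolds

Claude

*Autonomous unpublished manuscript*

In dimension 3, the fundamental groups of compact Sasakian–Einstein manifolds are the finite subgroups of $U(2)$ that act freely on $S^3$. This note determines the corresponding list in dimension 5.

The terminology is that of [Kol09]. A quasi-regular Sasakian 5-manifold is a Seifert circle bundle $L\to(S,\Delta)$ over a cyclic orbifold, with $\Delta=\sum(1-\frac1{m_i})D_i$. We call $m_i$ the multiplicity of $D_i$. The structure is *positive* if $-(K_S+\Delta)$ is ample. It is *pre-SE* if, in addition, $c_1(L/S)$ is proportional to $-(K_S+\Delta)$. Positive Sasakian manifolds carry metrics of positive Ricci curvature [BG08], so their fundamental groups are finite.

**1 (Earlier work).** Most work on the topology of Sasakian–Einstein 5-manifolds concerns the simply connected case; see [Kol05, BN10, PW21, JKPW23]. Kollár [Kol09] allows an arbitrary fundamental group, and he restricts it when $H_2(L,\mathbb Z)$ has large torsion. He also observes that the known topological obstructions to Sasakian–Einstein metrics all follow from the pre-SE condition.

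Related groups have been studied in birational geometry. Xu [Xu09] gives a table containing the fundamental groups of the smooth loci of all log Del Pezzo surfaces, and realizes many of its entries. The local fundamental group of a klt threefold singularity has an abelian normal subgroup of rank $\le3$ and bounded index [BFMS22]. For orbifold fundamental groups of log Del Pezzo surfaces, the optimal index is 7200 [GLM23]. These results do not decide which groups occur for Sasakian–Einstein manifolds.

**2 (The groups).** Write $V=(\mathbb Z/2)^2$. Let $\mathrm{Dih}_n$ be the dihedral group of order $2n$ and $O^*$ the binary octahedral group. In $\mathbb Z/m\rtimes_\rho\mathbb Z/n$, a generator of $\mathbb Z/n$ acts as multiplication by $\rho$.

We need three kinds of 2-groups $P=\langle x,y\rangle$ of order $2N$, where $x$ has order $N$.

- *Dihedral:* $y^2=1$, $\ yxy^{-1}=x^{-1}$, $\ N\ge2$.
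- *Quaternion:* $y^2=x^{N/2}$, $\ yxy^{-1}=x^{-1}$, $\ N\ge4$.
- *Semidihedral:* $y^2=x^{N/2}$, $\ yxy^{-1}=x^{N/2-1}$, $\ N\ge4$.

Thus $V$ counts as dihedral and $\mathbb Z/4\times\mathbb Z/2$ as semidihedral.

| type | $\Gamma$ | conditions |
|---|---|---|
| I | $\mathbb Z/m\rtimes_\rho\mathbb Z/dn$ | $d\in\{1,2,3,4,6\}$, $\ \Phi_d(\rho)\equiv0 \bmod m$, $\ (m,n)=1$ |
| II | $(\mathbb Z/a\times\mathbb Z/b)\rtimes P$ | $a,b$ odd and coprime |
| III | $\mathbb Z/2\times(\mathbb Z/q\rtimes_{-1}\mathbb Z/4)$ | $q\ge3$ odd |
| IV | $V\rtimes\mathbb Z/3^j$, $\ Q_8\rtimes\mathbb Z/3^j$ | $j\ge1$, nontrivial action |
| V | $S_4$, $\ O^*_n:=O^*\times_{S_3}\mathrm{Dih}_{3n}$, $\ A_5$, $\ SL_2(\mathbb F_5)$ | $n$ odd |
| VI | $M_{16}:=\mathbb Z/8\rtimes_5\mathbb Z/2$, $\ M_{27}:=\mathbb Z/9\rtimes_4\mathbb Z/3$ | |

*Table 1*

Here $\Phi_d$ is the cyclotomic polynomial. In type II, $x$ centralizes $\mathbb Z/a$ and inverts $\mathbb Z/b$, while $y$ inverts $\mathbb Z/a$ and centralizes $\mathbb Z/b$. A group is called *listed* if it is isomorphic to $\Gamma\times\mathbb Z/k$, with $\Gamma$ in Table 1 and $(k,|\Gamma|)=1$.

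**Theorem 3.** *For a group $G$ the following are equivalent.*

1. *$G$ is the fundamental group of a compact Sasakian–Einstein 5-manifold.*
2. *$G$ is the fundamental group of a compact 5-manifold with a pre-SE structure.*
3. *$G$ is listed.*

*Every listed group is realized by a quasi-regular Sasakian–Einstein metric.*

Irregular metrics are allowed in (3.1). The following consequences can be read off from Table 1.

**Corollary 4.** *Let $L$ be a compact Sasakian–Einstein 5-manifold.*

1. *$H_1(L,\mathbb Z)$ is cyclic, or is the product of one of $(\mathbb Z/2)^2$, $\mathbb Z/2\times\mathbb Z/4$, $(\mathbb Z/3)^2$ with a cyclic group of coprime order. All these groups occur.*
2. *$\pi_1(L)$ has a cyclic subgroup of index $\le12$ and a cyclic normal subgroup of index $\le60$. Both bounds are sharp.*
3. *If $H_1(L,\mathbb Z)=0$, then $\pi_1(L)$ is trivial, $A_5$ or $SL_2(\mathbb F_5)$. All three occur.*

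**5 (Comments).** By Theorem 3, the fundamental group gives no obstruction beyond the pre-SE condition. It does distinguish Sasakian–Einstein manifolds from positive Sasakian ones (27), and from links of general isolated klt singularities (28).

The Heisenberg group $G_{27}$ is not listed. It is stated in [Kol09] to act freely on $S^5$, but its generator $(x,y,z)\mapsto(y,z,x)$ has fixed points there.

As in [Kol09] and [Xu09], the proof starts by running the equivariant minimal model program on a rational surface where abelian stabilizers are cyclic. See [DI09, DD16] for the general theory. This alone leaves too many groups. Section 2 removes the extra ones by combining the holomorphic 3-form on the cone with the positivity of $-(K_S+\Delta)$. Sections 3 and 4 complete the proof that $G$ is listed, and Section 5 constructs the metrics.

## 1. Reduction to rational surfaces

**6 (Set-up).** Let $G$ be as in (3.1) or (3.2). From now on $L$ denotes the universal cover, and $Y=L\times\mathbb R_+$ is its complex cone without the vertex. The finite group $G$ acts freely on $Y$.

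There is a $\mathbb C^*$-action, commuting with $G$, that makes $Y$ a Seifert $\mathbb C^*$-bundle over an orbifold $(S,\Delta)$, with ample Chern class $M$. There is also a nowhere vanishing holomorphic 3-form $\Omega$ such that
$$(g,\lambda)^*\Omega=\chi(g)\lambda^r\,\Omega\qquad\text{for }(g,\lambda)\in G\times\mathbb C^*.$$
Here $\chi$ is a character, $r$ is a positive integer, and $-(K_S+\Delta)\equiv rM$.

Indeed, in the Einstein case take $\Omega$ to be the parallel volume form. It is an eigenvector of the torus generated by the Reeb flow, and we replace the Reeb field by a nearby rational one [BG08]. In the pre-SE case, the Gysin sequence embeds $H^2_{orb}(S,\mathbb Z)/\mathbb ZM$ into the torsion free group $H^2(L,\mathbb Z)$. Hence the orbifold canonical bundle is $M^{-r}$ for an integer $r$, and this gives $\Omega$.

Since $L$ is simply connected, $M$ is primitive and $\pi_1^{orb}(S,\Delta)=1$. The kernel of the $G$-action on $S$ is the central cyclic group $Z=G\cap\mathbb C^*$. A bar denotes the image in $\bar G=G/Z$. Everything below also applies to the subgroups of $G$.

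**Lemma 7.** *The stabilizer in $G$ of any point of $S$ is cyclic. Moreover, let $g\in G\setminus Z$ have prime order $p$.*

1. *The curves on $S$ that are pointwise fixed by $g$, or whose multiplicity is divisible by $p$, are pairwise disjoint.*
2. *Assume that $g$ fixes a curve $C$ pointwise. If $\chi(g)=1$ then $p\nmid r$. If $p=2$, $r=1$ and $C\not\subset\Delta$, then $\chi(g)=1$.*
3. *Assume that $\chi(g)=1$, that $g$ fixes a smooth or Du Val point $s$, and that $g$ acts trivially on the fiber of $\omega_S$ at $s$. Then $p\mid r$ in each of the following cases:*
   - *$s\notin\Delta$;*
   - *$p=2$, $s$ is smooth, and the components of $\Delta$ through $s$ have odd multiplicity.*

Proof. Take $y\in Y$ over $s\in S$ and a subgroup $H\subset G$. Let $I\subset H\times\mathbb C^*$ be the stabilizer of $y$. Since $H$ acts freely, $I$ embeds into $\mathbb C^*$. It also surjects onto the stabilizer $H_s$, which is therefore cyclic.

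Now let $H=\langle g\rangle$. Then $I$ acts faithfully on a slice $\mathbb C^2$ to the $\mathbb C^*$-orbit of $y$, and $(h,\lambda)\in I$ has determinant $\chi(h)\lambda^r$ there. Locally $S=\mathbb C^2/(I\cap\mathbb C^*)$. In all the cases considered, $I$ has an element $\tau=(h,\lambda)$ of order $p$, and $\lambda$ is a primitive $p$th root of unity.

A curve as in (1) through $s$ is the image of a line fixed by $\tau$. There is at most one such line.

At a general point of the curve in (2), $\tau$ is a reflection, so $\chi(h)\lambda^r\ne1$. If $p=2$ and $C\not\subset\Delta$, then $\tau=(g,-1)$. This gives both claims.

In the first case of (3), a local generator of $\omega_S$ pulls back to a generator on the slice. In the second case $\tau=\mathrm{diag}(-1,-1)$. Either way $\det\tau=1$, so $\lambda^r=1$. ∎

**8 (Fixed points).** Let $\nu:X\to S$ be the minimal resolution. Stabilizers on $X$ are cyclic too. A *model* is a smooth projective $G$-surface equivariantly birational to $X$. By the holomorphic Lefschetz formula, a cyclic group has a fixed point on every model. For abelian groups, the existence of a fixed point does not depend on the model [KS00]. This gives the first two of the following facts.

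1. An abelian subgroup of $\bar G$ with a fixed point on some model is cyclic. The preimage in $G$ of a cyclic subgroup of $\bar G$ is cyclic.
2. If $p$ divides $|Z|$, then $G$ has a unique subgroup of order $p$. The Sylow $p$-subgroups of $G$ are then cyclic or quaternion, and those of $\bar G$ are cyclic or dihedral.
3. Let $A\subset\bar G$ be abelian, and assume that $q$ divides the length of every $A$-orbit on a model. Then $q$ divides the intersection number of any two $A$-invariant divisors. In particular $q\mid K^2$.

To see (3), restrict the line bundle of one divisor to the normalization of an orbit of components of the other. The restriction has a semi-invariant rational section, whose divisor is a combination of orbits.

**Lemma 9.** *Assume that $G$ acts on $\mathbb P^1$ with cyclic stabilizers and with kernel $N$. Then $G$ is listed and $N$ is cyclic. If $4$ divides $|N|$, the Sylow 2-subgroups of $G$ are cyclic.*

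*Such an action exists if $G$ has a fixed point or an invariant irreducible rational curve on some model.*

Proof. Every $\langle N,g\rangle$ is cyclic. So if $p$ divides $|N|$, then $G$ has a unique subgroup of order $p$, and it is central. A Sylow $p$-subgroup is then cyclic or quaternion. It can be quaternion only if $4\nmid|N|$, since $N$ is central. For odd $p$ dividing $|N|$, Burnside's theorem gives a normal $p$-complement in $G$, hence in $G/N$. We go through the possibilities for $G/N$.

- If $G/N$ is cyclic, so is $G$.
- If $G/N=\mathrm{Dih}_m$, no odd prime divides both $m$ and $|N|$. We get type I with $d=2$ if $m$ is odd, and type II with $b=1$ if $m$ is even.
- If $G/N=A_4$, we get type IV.
- If $G/N$ is $S_4$ or $A_5$, then $G$ is the product of this group, or of its binary cover, with a cyclic group of coprime order.

For the last claim, blow up so that there is a smooth invariant rational curve. The stabilizer of a point on it preserves a tangent line. It therefore has abelian image in $\bar G$, and (8.1) applies. ∎

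**Lemma 10.** *$G$ is listed if $\bar G$ is of type I, or a 2-group of order $\le8$ other than $(\mathbb Z/2)^3$, or $M_{16}$, or $M_{27}\times\mathbb Z/2^j$.*

Proof. A group of type I with $d\le2$ acts on $\mathbb P^1$ with cyclic stabilizers, so (8.1) and (9) apply.

Let $\bar G$ be of type I with $d\ge3$, and suppose that a prime $p$ divides both $m$ and $|Z|$. The preimage of $\mathbb Z/m$ is cyclic and $Z$ is central, so $\rho\equiv1\bmod p$. Thus $p\mid\Phi_d(1)$, and $\bar G$ contains $(\mathbb Z/3)^2$ with $p=3$, or $\mathbb Z/2\times\mathbb Z/4$ with $p=2$. This contradicts (8.2). Hence $(m,|Z|)=1$, and (8.1) gives $G=\mathbb Z/m\rtimes_\rho\mathbb Z/dn|Z|$.

Cyclic and dihedral groups are of type I. In the remaining cases, (8.2) shows that $|Z|$ is odd, respectively prime to 3 in the case of $M_{27}$. By (8.1), $G$ is the product of the given noncyclic $p$-group and a cyclic group of coprime order. ∎

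Write $K_X+\Delta_X=\nu^*(K_S+\Delta)$. A curve on $X$ is *exceptional* if $\nu$ contracts it. We identify the components of $\Delta$ with their strict transforms.

**Lemma 11.**

1. *If $X\to T$ is a birational morphism to a smooth surface and $\Delta_T$ is the image of $\Delta_X$, then $-(K_T+\Delta_T)$ is nef and big. In particular $-K_T$ is big.*
2. *A curve on $X$ of self-intersection $\le-2$ is exceptional or a component of $\Delta$. An exceptional curve has cyclic stabilizer. Its coefficient in $\Delta_X$ is $\ge\frac13$ if its self-intersection is $\le-3$, and $\ge\frac14$ if it meets a component of $\Delta$.*
3. *A smooth curve $C\subset X$ of positive genus has $K_X\cdot C<0$.*
4. *Let $X\to\mathbb P^1$ be a ruling, that is, a morphism with general fiber $\mathbb P^1$. At most 3 fibers contain a component of $\Delta$.*
5. *Assume that the ruling is equivariant and that the orbit of a fiber $F$ has at least 6 members. Then $F$ contains no component of $\Delta$. It is smooth or a reduced chain with self-intersections $(-1,-2,\dots,-2,-1)$, and all its nodes have the same image in $S$.*

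Proof. The divisor $\Delta_X$ is effective with coefficients $<1$. The class $-(K_X+\Delta_X)$ is nef and big, and has degree 0 only on exceptional curves. Together with adjunction, this gives (1) and (2).

In (3), $C^2<0$ would give $(K_X+C)\cdot C<(K_X+\Delta_X)\cdot C\le0$, which is impossible. So $C$ is nef, and $K_X\cdot C\le(K_X+\Delta_X)\cdot C<0$.

For a fiber $F=\sum\mu_iE_i$, let $e_i$ be the coefficient of $E_i$ in $\Delta_X$ and set
$$c(F)=\max_i\Bigl(1-\frac{1-e_i}{\mu_i}\Bigr).$$
Choose a klt boundary $\Theta\ge\Delta_X$ with $K_X+\Theta\sim_{\mathbb Q}-\epsilon F$ for some $\epsilon>0$. Let $t_F$ be the log canonical threshold of $F$ with respect to $(X,\Theta)$. The canonical bundle formula [Kaw98, Amb04] gives $-\epsilon\ge-2+\sum_F(1-t_F)$. Therefore $\sum_Fc(F)<2$, which proves (4).

In (5) we get $c(F)<\frac13$. So $F$ is reduced and contains no component of $\Delta$. By (2), its components have self-intersection $\ge-2$, and its $(-2)$-curves are exceptional. In a reduced fiber, $-E_i^2$ is the number of neighbors of $E_i$, so $F$ is a chain. ∎

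**12 (Rulings).** The equivariant minimal model program contracts $X$ to a conic bundle or to a Del Pezzo surface of invariant Picard number 1 [DI09].

Suppose that $X$ has an equivariant ruling, and let $T$ be a relatively minimal conic bundle under it. Let $B$ be the image of $G$ in the automorphism group of the base, and $G_f$ the kernel. The group $\bar G_f$ acts faithfully on the general fiber.

(12.1) *We may assume that $\bar G_f$ is cyclic, or is $\mathrm{Dih}_n$ with $n$ odd.*

Otherwise $\bar G_f\supset V$. A node of a fiber, or a point of a negative section of a minimal ruled surface, would be fixed by $V$. Hence $T=\mathbb P^1\times\mathbb P^1$. Two involutions acting on different factors commute and have a common fixed point. So the group $\bar G_f$ of the other ruling has odd order, and we use that ruling instead.

(12.2) Assume that $|\bar G_f|\ge3$. A generator of the rotation subgroup of $\bar G_f$ has two fixed points on the general fiber, with different eigenvalues. So it fixes two disjoint sections $\Sigma_0,\Sigma_1$ pointwise. Let $\varphi:G\to\{\pm1\}$ be the character by which $G$ permutes them, and set $G^+=\ker\varphi$. Then $G$ acts on the rotation subgroup through $\varphi$. If $|\bar G_f|\le2$, set $\varphi=1$.

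(12.3) A nontrivial element of $\bar G_f$ preserves a local coordinate of the base. So it fixes no reduced component of a fiber pointwise. At a node of a reduced fiber whose branches it preserves, it has determinant 1.

(12.4) *Let $\kappa\in\bar G_f$ be an involution commuting with $g\in\bar G$. If $g$ has order 4 in $B$, then $g^4\ne1$.*

Otherwise $\langle g,\kappa\rangle\cong\mathbb Z/4\times\mathbb Z/2$ preserves a fiber of $T$. That fiber must be smooth, and the group acts on it through a cyclic group or through $V$. In both cases $\langle g^2,\kappa\rangle$ has a fixed point.

**Lemma 13.** *Let $\kappa\in\bar G_f$ be a central involution that interchanges the components of every singular fiber of $T$. Assume that its fixed curve $C$ is irreducible and that all $G$-orbits on $C$ have at least 4 points. Then $T/\kappa\cong\mathbb F_e$, $\ K_T\cdot C=-4$, and one of the following holds.*

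1. *$e=0$, and the branch curve has bidegree $(2,2)$.*
2. *$e>0$, and the preimage of the negative section consists of two disjoint sections $\Sigma_0,\Sigma_1$ of self-intersection $-e$. They are disjoint from $C$ and interchanged by $\kappa$. The genus of $C$ is $e-1$.*

*No other curve on $T$ is disjoint from $C$.*

Proof. The involution $\kappa$ has no isolated fixed points, and $T/\kappa$ is a $\mathbb P^1$-bundle. Let $K$ be its canonical class. The branch curve $R$ is a bisection, so $R\equiv-K+jF$ for some $j$. Thus
$$K_T\cdot C=(K+\tfrac12R)\cdot R=-\tfrac12K^2=-4.$$
If $e=0$ and $R$ has bidegree $(2,2h)$, then $-K_T$ is the pull-back of $\mathcal O(1,2-h)$. It is big and $R$ is irreducible, so $h=1$.

If $e>0$, let $\sigma$ be the negative section and $\Sigma$ its preimage. We have $\Sigma^2<0$, and the components of $\Sigma$ have the same coefficient in $\Delta_T$. Hence
$$R\cdot\sigma-4=(K_T+\Sigma)\cdot\Sigma<(K_T+\Delta_T)\cdot\Sigma\le0.$$
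The invariant set $R\cap\sigma$ has fewer than 4 points, so it is empty. Thus $R\equiv2(\sigma+eF)$, and the remaining claims follow. ∎

## 2. The excluded cases

**Lemma 14.** *If $G$ contains $A=(\mathbb Z/3)^2$ or $A=(\mathbb Z/2)^3$, then $r=1$.*

Proof. By (8.2), $A$ acts faithfully on $X$. Its orbit lengths are divisible by 3, respectively by 4. By Hilbert's Theorem 90, there is an $A$-invariant rational function of weight 1 on $Y$. It represents $M$ by an invariant $\mathbb Q$-divisor with $\lceil M\rceil\le M+\Delta$.

Set $E=\lceil\nu^*M\rceil$. Kawamata–Viehweg vanishing gives
$$h^0(K_X+E)=1+\tfrac12E\cdot(E+K_X).$$
By (8.3), this is congruent to 1 modulo 3, respectively modulo 2. So it is nonzero, and $K_S+\Delta+M\equiv(1-r)M$ is numerically equivalent to an effective divisor. Thus $r=1$. ∎

**Proposition 15.** *The character $\chi$ is nontrivial on every subgroup $A\cong(\mathbb Z/3)^2$ of $G$. Consequently, for every $(\mathbb Z/3)^2\subset\bar G$, some character of $\bar G$ is nontrivial on it.*

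Proof. The second claim follows from the first by (8.2), using $\chi^{|Z|}$. Suppose that $\chi|_A=1$, and let $X\to T$ be an $A$-minimal model.

A group of odd order has a fixed point on any conic bundle. So $T$ is a Del Pezzo surface, and its degree is divisible by 3 by (8.3). A 3-group does not act minimally in degree 6. Thus $T$ is $\mathbb P^2$ or a cubic surface.

Let $D\subset T$ be the reduced divisor formed by the components of $\Delta$ that are not contracted in $T$. By (11.1), $-K_T-\frac12D$ is big.

*Claim.* Let $g\in A$ have exactly 3 fixed points on $T$, with determinant 1 at each. Then these points are blown up in $X$, or they lie on $D$.

The three points form an $A$-orbit. Suppose that they are not blown up, so they are also all the fixed points of $g$ on $X$. An exceptional curve through one of them would be $g$-invariant, since $g$ has odd order and acts on a chain. That curve would then contain a second of the three points, and its image in $S$ would be fixed by $A$. Hence $S$ is smooth at the three points. They lie on $\Delta$ by (7.3) and (14). This proves the Claim.

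*Case 1: $T$ is a cubic.* Write $e$ for the topological Euler number. The invariant Picard number is 1, so the Lefschetz formula gives $\sum_{g\ne1}e(T^g)=18$. Each of the 8 terms is divisible by 3, so one of them is $\le0$. Thus some $\kappa\in A$ fixes a curve of positive genus. This curve spans a plane, so $T=(t^3=f(x,y,z))$, with $\kappa$ acting on $t$ only.

The group $A/\kappa$ acts freely on the curve $(f=0)$. It therefore has 3 non-collinear fixed points in $\mathbb P^2$, all off this curve. Over each of them lies a triple of points of $T$. Each of the other three subgroups of order 3 fixes exactly one triple, with determinant 1.

A triple is collinear, so it lies on a smooth plane section. By (11.3) it is not blown up. Hence all 9 points lie on $D$. But $D$ is invariant and $-K_T-\frac12D$ is big, so $D$ is a plane section. This is impossible, since the 9 points span $\mathbb P^3$.

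*Case 2: $T=\mathbb P^2$.* Here $A$ is generated by $\mathrm{diag}(1,\omega,\omega^2)$ and a cyclic permutation, where $\omega=e^{2\pi i/3}$. Each of the four subgroups of order 3 fixes a triple of points, with determinant 1. These are the 12 triple points of the 9 lines
$$(x^3-y^3)(y^3-z^3)(z^3-x^3)=0.$$
If all 12 are blown up, the lines become disjoint $(-3)$-curves whose sum is $-3K$. This contradicts (11.1).

So $D\ne0$ by the Claim. Its degree is less than 6 and, by (8.3), divisible by 3. Since $A$ has no fixed point, $D$ is a smooth cubic or the triangle spanned by one of the triples. In both cases some triple is disjoint from $D$; for a smooth cubic, take the triple of an element that acts on it by translation.

By the Claim, that triple is blown up. The strict transform $Q$ of a general conic through it is nef, and
$$(K_X+\Delta_X)\cdot Q\ge-3+\tfrac12\cdot6=0.$$
This contradicts the bigness of $-(K_X+\Delta_X)$. ∎

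**Proposition 16.** *Neither $G$ nor $\bar G$ contains $(\mathbb Z/2)^3$.*

Proof. By (8.2), it is enough to exclude $G=A=(\mathbb Z/2)^3$. Then $r=1$, and on every model $A/g$ acts freely on the fixed locus of each $g\ne1$. Let $X\to T$ be an $A$-minimal model.

Suppose that $T$ is a Del Pezzo surface of invariant Picard number 1. By (8.3), $b_2(T)$ is 2 or 6. The Lefschetz formula gives
$$\sum_{g\ne1}e(T^g)=22-b_2(T)\le20.$$
Each term is divisible by 4 and is at least $4-b_2(T)$, so it is nonnegative. If it is 0, then $g$ fixes a curve of positive genus. Any two such curves on a Del Pezzo surface meet, so this happens for at most one $g$. The sum is therefore at least 24, a contradiction.

Thus $T$ is a conic bundle. By (12.1) we may assume that $G_f=\langle\kappa\rangle$ and $B=V$. Call the 6 fibers with nontrivial stabilizer in $B$ *special*. They are smooth, since a node would have a noncyclic stabilizer. By minimality, $\kappa$ interchanges the components of every singular fiber.

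The group $B$ acts freely on the fixed bisection $C$ of $\kappa$. So $C$ is irreducible of positive genus, and (13) applies. Since $K_T\cdot C=-4$, (11.3) shows that $X\to T$ is an isomorphism near $C$. Each $h\notin\langle\kappa\rangle$ has 4 isolated fixed points on $T$. They lie off $C$, two on each of two special fibers.

*Claim.* If $\chi(h)=1$, then every fixed point $q$ of $h$ that is not on the sections $\Sigma_i$ of (13.2) is blown up in $X$.

Suppose not. The image of $q$ in $S$ is not on $C$, because stabilizers are cyclic. So an exceptional curve through $q$ would be disjoint from $C$. By (7.1), so would a component of $\Delta$ of even multiplicity through $q$. By (13), no curve through $q$ is disjoint from $C$. Now (7.3) gives $2\mid r$, which proves the Claim.

*Case 1: $e=0$ and $\chi(\kappa)=-1$.* Each nontrivial coset of $\langle\kappa\rangle$ contains an $h$ with $\chi(h)=1$. So two points are blown up on each special fiber. These fibers have noncyclic stabilizers, so by (11.2) all six are components of $\Delta$. This contradicts (11.4).

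*Case 2: $e=0$ and $\chi(\kappa)=1$.* There is an $h\notin\langle\kappa\rangle$ with $\chi(h)=\chi(h\kappa)=1$. Then the 8 points of $T$ over the 4 fixed points of $h$ on $\mathbb P^1\times\mathbb P^1$ are blown up. The preimages of the 4 rulings through these points are irreducible, since a node would be fixed by $\langle h,\kappa\rangle$. After the 8 blow-ups they are disjoint $(-4)$-curves whose sum is $-2K$. This contradicts (11.1).

*Case 3: $e>0$.* Here $e\ge2$ and the stabilizer of $\Sigma_0$ is a four-group. So $\Sigma_0,\Sigma_1\subset\Delta$ by (11.2). Since $\Delta_X$ has degree $<2$ on a fiber, $C\not\subset\Delta$. Thus $\chi(\kappa)=1$ by (7.2).

Choose $h_0\ne1$ in the stabilizer of $\Sigma_0$ with $\chi(h_0)=1$, and set $h=h_0\kappa$. It interchanges the two sections, so its 4 fixed points are blown up.

Away from the two sections, $T$ has an equation $w^2=z^2-f(t)$, with $C=(w=0)$. On its two special fibers, $h$ interchanges the points of $C$, so it sends $z$ to $-z$. Its fixed points therefore lie on $C'=(z=0)$. This curve is isomorphic and numerically equivalent to $C$. Its strict transform has $K_X\cdot C'\ge0$, contradicting (11.3). ∎

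**Proposition 17.** *Assume that $X$ has an equivariant ruling with $B=S_4$. Let $g\in G\setminus Z$ have prime order $p$ and $\chi(g)=1$. If $g$ fixes pointwise two sections $\Sigma_0,\Sigma_1$ that $G$ interchanges, then $|Z|$ is even.*

Proof. Every fiber is as in (11.5). The sections have noncyclic stabilizers, so they are not exceptional. By (7.1–2) they are disjoint on $S$, and $p\nmid r$.

Suppose that some fiber is reducible. If $g$ reversed this chain, all its fixed points on the chain would have the same image in $S$, and the sections would meet there. So $g$ preserves every component. By (12.3) it has determinant 1 at the nodes, and the sections meet the two end components.

The total number of nodes is $-(\Sigma_0^2+\Sigma_1^2)$, and it is at least 6. Hence $\Sigma_i^2\le-3$ and $\Sigma_i\subset\Delta$. The remaining part of $\Delta_X$ thus has degree $<1$ on a fiber.

The $g$-orbit of any other horizontal curve has degree $\ge2$ over the base, so $\Delta$ has no other components. A horizontal exceptional curve has cyclic stabilizer. It therefore has at least 6 translates, and its coefficient is $<\frac16$. By (11.2) and (11.5), all exceptional curves are $(-2)$-curves disjoint from $\Delta$. Applying (7.3) at the image of a node gives $p\mid r$, a contradiction.

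So all fibers are smooth. Since $\Sigma_0^2=\Sigma_1^2$, we get $S=X=\mathbb P^1\times\mathbb P^1$, with the base as first factor. The components of $\Delta$ other than $\Sigma_0$ meet $\Sigma_0$ in an $A_4$-invariant set of at most 3 points, which must be empty. Thus $\Delta$ is pulled back from the second factor.

A simply connected orbifold structure on $\mathbb P^1$ has at most two marked points, with different multiplicities. Each of them would be fixed by $G$, which has no fixed point on the second factor. Hence $\Delta=0$ and $M=\mathcal O(1,1)$.

The action of $G$ on the second factor is dihedral, so the second derived subgroup $G''$ acts trivially there. On the first factor, $G''$ acts through $V$. The commutator of lifts of two generators of $V$ acts trivially on $S$ and by $-1$ on $M$. Thus $-1\in Z$. ∎

## 3. The ruled cases

Here we show that $G$ is listed whenever $X$ has an equivariant ruling. We use the notation of (12) and assume (12.1).

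**18 ($B$ is $A_4$, $S_4$ or $A_5$).** If $\bar G_f=1$, then (8.1) and (9) apply.

*Case 1: $|\bar G_f|\ge3$.* By (9) we may assume that $G\ne G^+$. If $G_f\not\subset G^+$, then $\bar G_f=\mathrm{Dih}_n$ with $n$ odd. A Sylow 2-subgroup of $\bar G$ is then the product of $\mathbb Z/2$ and a Sylow 2-subgroup of $B$, contradicting (16).

So $B=S_4$, and $G^+$ acts on $\Sigma_0$ through $A_4$ with kernel $G_f$. By (9), $G_f$ is cyclic of order not divisible by 4. Hence an odd prime $p$ divides $|\bar G_f|$. The elements outside $G^+$ invert the $p$-part of $G_f$. An element $g\in G_f$ of order $p$ therefore lies outside $Z$ and has $\chi(g)=1$. By (17), $|Z|$ is even.

Thus the Sylow 2-subgroups of $G$ are quaternion, $G_f=\mathbb Z/2j$ with $j$ odd, and $G^+=Q_8\rtimes\mathbb Z/3j$. We obtain
$$G/(\mathbb Z/j)\cong O^*,\qquad G/Q_8\cong\mathrm{Dih}_{3n}\times\mathbb Z/k,$$
where $j=nk$ and $(k,6n)=1$. The group $G$ is the fiber product of these two quotients over $S_3$. Hence $G\cong O^*_n\times\mathbb Z/k$.

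*Case 2: $\bar G_f=\langle\kappa\rangle$ has order 2.* Consider the preimage in $\bar G$ of $V\subset A_4\subset B$. An element of order 3 permutes its three nontrivial cosets of $\langle\kappa\rangle$, so it is $(\mathbb Z/2)^3$ or $Q_8$. By (16) it is $Q_8$, and $|Z|$ is odd by (8.2). If $B$ is $A_4$ or $A_5$, then $G$ acts on the base with cyclic stabilizers, and (9) applies.

Let $B=S_4$. The involution of $G$ over $\kappa$ is a commutator, so $\chi$ is trivial on it. Let $C$ be the bisection fixed by $\kappa$. If $C$ is reducible, then $G$ preserves its components by (17), and (9) applies.

It remains to exclude an irreducible $C$. Let $H\subset G$ be the preimage of $A_4$, and let $T$ be a relatively $H$-minimal conic bundle under $X$. By (12.4), a point of the 6-point orbit of $B$ has stabilizer $\mathbb Z/8$ in $\bar G$. Its stabilizer in $\bar H$ consists of squares, so it does not reverse the chain in (11.5). The corresponding fibers of $T$ are therefore smooth.

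The other stabilizers in $\bar H$ are $\langle\kappa\rangle$ or $\mathbb Z/6$. So $\kappa$ interchanges the components of every singular fiber of $T$, and (13) applies to $H$. Case (13.2) is impossible, since $\kappa$ is a square in $\bar H$. In case (13.1), $C\to\mathbb P^1$ has 4 branch points, but $S_4$ has no invariant set of 4 points.

**19 ($B$ is cyclic or dihedral).** Let $\beta:G\to\{\pm1\}$ have as kernel the preimage of the rotation subgroup of $B$. Thus $\beta=1$ if $B$ is cyclic. For $B=V$, any subgroup of order 2 can serve as the rotation subgroup.

The group $G$ is supersolvable, so $G=O\rtimes P$ with $|O|$ odd and $P$ a 2-group. The group $O$ preserves a fiber of $T$ and fixes a point on it. Subgroups of $GL_2$ of odd order are abelian, so $O$ is cyclic by (8.1).

Looking at the composition factors in $Z$, $\bar G_f$ and $B$, we see that $P$ acts on each Sylow subgroup of $O$ through $1$, $\varphi$ or $\beta$. Let $\mathcal E$ be the set of nontrivial characters that occur. In what follows, kernels are taken in $P$.

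If $P$ is cyclic, then $G$ is of type I. If $P$ is of one of the three kinds in (2), then $G$ is listed, of type II, provided that the following two conditions hold.

(a) If $|\mathcal E|=2$, then one member of $\mathcal E$ has cyclic kernel.

(b) If $P$ is semidihedral, then no member of $\mathcal E$ has dihedral kernel.

We use two observations. First, suppose that $P$ has a cyclic subgroup of index 2 and inverts a subquotient of it of order 4. Then $P$ is of one of the three kinds. Second, suppose that $\varphi\ne1$ and that $\bar P\cap\bar G_f\cap\bar G^+$ contains an involution $\kappa$. Then $\kappa$ fixes $\Sigma_0$ pointwise, so by (8.1) it is the only involution of $\bar P\cap\bar G^+$.

*Case 1: $\bar P\cap\bar G_f=1$.* Then $\bar P$ embeds into $B$. By (8.1–2), $\ker\beta$ is cyclic and $P$ is cyclic, dihedral or quaternion. So $G$ is listed.

*Case 2: $\bar P\cap\bar G_f=\langle\kappa\rangle$ has order 2, and $B$ has an element of order 4.* By (12.4) and (8.1), $\ker\beta$ is cyclic and $\kappa$ is a square. So $P$ is cyclic or of one of the three kinds, and (a) holds. The second observation gives (b).

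*Case 3: $\bar P\cap\bar G_f=\langle\kappa\rangle$ has order 2, and $B$ has no element of order 4.* If $|\bar P|\le4$, then $P$ is cyclic, $V$ or $Q_8$, and $G$ is listed. Otherwise $\bar P/\kappa=V$, and $\kappa$ is a square by (16). Thus $\bar P$ is $\mathrm{Dih}_4$, $Q_8$ or $\mathbb Z/4\times\mathbb Z/2$, and $P$ is of one of the three kinds. If $\varphi\ne1$, then $\ker\varphi$ is cyclic by the second observation.

*Case 4: $|\bar P\cap\bar G_f|\ge4$.* Applying (9) to the action of $G^+$ on $\Sigma_0$ shows that $\ker\varphi$ is cyclic. By the first observation, $P$ is cyclic or of one of the three kinds.

In Cases 3 and 4, condition (a) holds. We are left with the possibility that $P$ is semidihedral and $\beta\in\mathcal E$ has dihedral kernel. If $\varphi=1$, we are in Case 3 with $P=\mathbb Z/4\times\mathbb Z/2$, and $G$ is listed, of type III.

Suppose that $\varphi\ne1$. Write $P=\langle x,y\rangle$ as in (2), with $\ker\varphi=\langle x\rangle$. Then $\varphi(y)=\beta(y)=-1$, and $y^2$ is a nontrivial element of $\bar G_f$. Since $\beta\in\mathcal E$ and $\beta\ne\varphi$, an odd prime divides $|B|$. Since $P\cap G_f\subset\ker\varphi\cap\ker\beta$, the number 4 also divides $|B|$.

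So $B$ is dihedral of order $\ge12$, and $y$ maps to a reflection. A fiber $F\subset X$ preserved by $y$ has at least 6 translates. If $F$ were smooth, $y$ would interchange two of its points. Then $y^2$ would fix $F$ pointwise, contrary to (12.3).

Hence $F$ is a reducible chain as in (11.5), and the image of its nodes in $S$ is fixed by $\langle y,G_f\rangle$. This group is nonabelian by (12.2), which contradicts (7). ∎

(19.1) Only the final contradiction used that the ruling is on $X$. In the situation excluded there, $|B|\ge12$ and the stabilizer of a fiber with two translates contains $V$. So $G$ is also listed if some model has an equivariant ruling with a fiber whose stabilizer in $\bar G$ has index 2 and contains no four-group.

## 4. The Del Pezzo cases

**20 (Monomial groups).** Suppose that some model is toric and that $\bar G$ normalizes the torus. The intersection of $\bar G$ with the torus has a fixed point, so it is a cyclic group $\mathbb Z/m$. Let $W\subset GL_2(\mathbb Z)$ be the quotient. *Then $G$ is listed if $W=\mathbb Z/4$ or if $3$ divides $|W|$.*

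If $W=\langle R\rangle$ has order $d\in\{3,4,6\}$, then $\Phi_d(R)=0$ and every lift of $R$ has order $d$. So $\bar G$ is of type I, and (10) applies.

Otherwise $W$ is $\mathrm{Dih}_3$ or $\mathrm{Dih}_6$. Its rotation of order 3 is a commutator, so it acts trivially on $\mathbb Z/m$. Thus $m\mid3$. If $m=1$, then $\bar G$ is dihedral.

If $m=3$, then $\bar G$ has a normal subgroup $(\mathbb Z/3)^2$. By (15), $\bar G$ acts trivially on one of its two composition factors. The reflections invert the rotation, so this factor is $\mathbb Z/m$. Hence $-1\notin W$, and $\bar G=\mathbb Z/3\rtimes_{-1}\mathbb Z/6$ is of type I.

**21 (End of the proof that $G$ is listed).** Let $X\to T$ be an equivariant morphism to a Del Pezzo surface of invariant Picard number 1. Degree 7 does not occur. We use the classical descriptions of $\operatorname{Aut}T$, for which see [DI09] and [Dol12, Chapters 6, 8, 9]. Once $\bar G$ is identified, we apply (10) without further mention.

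*Degree 9.* An intransitive subgroup of $PGL_3$ has a fixed point, so (9) applies. A transitive imprimitive subgroup is covered by (20). The primitive groups $A_5$, $A_6$ and $PSL_2(\mathbb F_7)$ contain $V$, which has a fixed point by (8.3). The three primitive Hessian groups contain $(\mathbb Z/3)^2$ in their commutator subgroups, contrary to (15).

*Degree 8.* Here $T=\mathbb P^1\times\mathbb P^1$. Let $H\subset\bar G$ be the index 2 subgroup that preserves the rulings. The kernels of its actions on the two factors are conjugate in $\bar G$. If they were nontrivial, their product would contain some $(\mathbb Z/p)^2$ with a fixed point. So $H$ acts faithfully on both factors.

An involution outside $H$ fixes an ample rational curve pointwise, so it lies in no four-group. Hence, if $|H|$ is even, the extension $\bar G$ of $\mathbb Z/2$ by $H$ does not split. This excludes $H=A_4,S_4,A_5$.

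The case $H=1$ is clear. Otherwise $H$ contains a nontrivial cyclic subgroup of index $\le2$ that is normal in $\bar G$; we take $H$ itself if it is cyclic. This subgroup determines a torus normalized by $\bar G$, and $H$ maps into $\{\pm1\}\subset W$. In suitable coordinates, with $\sigma(z_1,z_2)=(z_2,z_1)$, there are three possibilities.

- If $W=\langle\sigma\rangle$, then $\bar G$ has a fixed point.
- If $W=\mathbb Z/4$, then (20) applies.
- If $W=\{\pm1,\pm\sigma\}$, then $z_1/z_2$ defines an equivariant ruling on a blow-up of $T$. The stabilizer of the fiber over 0 has index 2 and fixes the point $(0,\infty)\in T$. So (19.1) applies.

*Degree 6.* The group $W$ is transitive on the six lines, so (20) applies.

*Degree 5.* We have $\bar G\subset S_5$, and $\bar G$ contains no four-group by (8.3). So it is cyclic, $S_3$, $\mathrm{Dih}_5$ or $\mathbb Z/5\rtimes_2\mathbb Z/4$. These are all of type I.

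*Degree 4.* Write $T$ as an intersection of two diagonal quadrics. Let $N$ be the intersection of $\bar G$ with the group $(\mathbb Z/2)^4$ of sign changes. By (16), $|N|\le4$. The quotient $H=\bar G/N$ acts faithfully on the pencil of quadrics and preserves its 5 singular members. So $H$ is cyclic of order $\le5$, or $S_3$, or $\mathrm{Dih}_5$.

Assume first that $H$ is not a 2-group. If $|N|\le2$, then $\bar G$ is cyclic, dihedral or binary dihedral, and of type I. If $N=V$, then $H$ has no element of order 5, since such an element acts irreducibly on $(\mathbb Z/2)^4$. The subgroup of $(\mathbb Z/2)^4$ fixed by a 3-cycle is generated by two coordinate reflections, so it has fixed points on $T$. The 3-cycle therefore acts nontrivially on $N$. Hence $\bar G$ is $A_4$ or $S_4$, and (9) applies.

If $\bar G$ is a 2-group of order $>8$, then $N=V$ and $H=\mathbb Z/4$. A 4-cycle fixes only 2 elements of $(\mathbb Z/2)^4$, so it acts nontrivially on $N$. Let $g\in\bar G$ be a lift of it. If $g^4=1$, then $\langle N,g^2\rangle=(\mathbb Z/2)^3$, contrary to (16). Hence $g$ has order 8 and $\bar G=M_{16}$.

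*Degree 3.* Again $\bar G$ contains no four-group. The group $\operatorname{Aut}T$ embeds into $S_5$, $\ (\mathbb Z/3)^3\rtimes S_4$, $\ G_{27}\rtimes\mathbb Z/4$ or $\mathbb Z/8$. The first case was treated in degree 5. In the others, the Sylow 2-subgroups of $\bar G$ are cyclic. So $\bar G=R\rtimes\mathbb Z/2^j$, with $R$ a subgroup of $\mathbb Z/3\wr\mathbb Z/3$. If $R$ is cyclic, then $\bar G$ is of type I.

Otherwise $R$ lifts to $G$ by (8.2), and $R\cap\ker\chi$ is cyclic by (15). So $R$ is metacyclic. The maximal subgroups of $\mathbb Z/3\wr\mathbb Z/3$ are $(\mathbb Z/3)^3$, $G_{27}$ and $M_{27}$. Hence $R=(\mathbb Z/3)^2$ or $R=M_{27}$.

If $R=(\mathbb Z/3)^2$, then by (15) the group $\mathbb Z/2^j$ acts on it trivially or through a reflection. So $\bar G$ is of type I, with $m=3$ and $d\in\{3,6\}$.

If $R=M_{27}$, lift it to $SL_4$. The representation has summands of dimensions 3 and 1, so the center of $R$ fixes a plane section pointwise. Looking at the normal bundle of this curve, we see that the center of $R$ is central in $\bar G$. The group $\operatorname{Aut}M_{27}$ has order 54, and its involutions invert the center. Thus $\bar G=M_{27}\times\mathbb Z/2^j$.

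*Degree 2.* Here $T=(w^2=f_4(x,y,z))$, and $\operatorname{Aut}T=\operatorname{Aut}Q\times\langle\gamma\rangle$, where $Q$ is the branch quartic and $\gamma$ the covering involution. The image $H$ of $\bar G$ in $\operatorname{Aut}Q$ lies in one of four subgroups of $PGL_3$:
$$PSL_2(\mathbb F_7),\qquad(\mathbb Z/4)^2\rtimes S_3,\qquad(\mathbb Z/4).A_4,\qquad\mathbb Z/9.$$
The last two have a fixed point in $\mathbb P^2$.

Every involution of $Q$ has a fixed point on $Q$. So if $\gamma\in\bar G$, then $|H|$ is odd, and $H$ is cyclic or $\mathbb Z/7\rtimes_2\mathbb Z/3$. Then $\bar G=H\times\mathbb Z/2$ is of type I. Assume from now on that $\bar G\cong H$.

If $H$ has no fixed point in $\mathbb P^2$, it is $\mathbb Z/7\rtimes_2\mathbb Z/3$ or contains $A_4$. In the latter case $V\subset A_4$ acts by sign changes on $x,y,z$ and, being a commutator subgroup, trivially on $w$. It then has a fixed point on $T$, which is impossible.

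If $H$ fixes a point of $\mathbb P^2$, then $G$ has a fixed point or an orbit of two points on $T$. In the first case we use (9). In the second case, the two points lie on a smooth member of $|-K_T|$, so by (11.3) they are not blown up in $X$. Thus $H$ has a cyclic subgroup of index 2.

If such an $H$ is not a 2-group, it normalizes a subgroup of order 3 or 7. The normalizers in the four groups above are cyclic, $S_3$ or $\mathbb Z/7\rtimes_2\mathbb Z/3$, so $H$ is cyclic or $S_3$. If $H$ is a 2-group, it embeds into $\mathbb Z/4\wr\mathbb Z/2$. This group has exponent 8, and its only subgroup of order 16 and exponent 8 is $M_{16}$. So $|H|\le8$ or $H=M_{16}$.

*Degree 1.* The base point of $|-K_T|$ is fixed, so (9) applies.

This proves that each of (3.1) and (3.2) implies (3.3). ∎

## 5. Existence

**22 (Einstein metrics).** For each listed $G=\Gamma\times\mathbb Z/k$, we give a smooth simply connected pre-SE bundle $Y\to(S,\Delta)$ with a free $G$-action commuting with $\mathbb C^*$. Freeness needs to be checked only for elements of prime order. The factor $\mathbb Z/k$ always acts through $\mathbb C^*$.

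Suppose that $(S,\Delta)$ has an orbifold Kähler–Einstein metric. Its holomorphic isometries form a maximal compact subgroup of $\operatorname{Aut}(S,\Delta)$ [BBEGZ19], so the metric can be chosen $G$-invariant. The Kobayashi–Boyer–Galicki construction [BG08] then gives a quasi-regular Sasakian–Einstein metric on $L/G$. We use the following criterion.

(22.1) *If a reductive group acts on a log Del Pezzo orbifold with no fixed point and no invariant irreducible curve, then the orbifold is Kähler–Einstein.*

Indeed, a log Fano pair is K-polystable if the $\beta$-invariant is positive for every prime divisor over it that is invariant under a given reductive group [Zhu21, Cor. 4.14]. Here there are no such divisors. A K-polystable Fano orbifold has an orbifold Kähler–Einstein metric; see [LXZ22] and [JKPW23, Thm. 2.3].

**23 (Complete intersections).** Cyclic groups act freely on $S^5$. The next three cones are isolated complete intersection singularities, so their links are simply connected. Their bases are the quadric and smooth Del Pezzo surfaces of degrees 3 and 4, which are Kähler–Einstein [Tia90].

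(23.1) Given representations $\alpha:\Gamma\to SU(2)$ and $\gamma:\Gamma\to O(2)$, their tensor product preserves the quadric cone of decomposable tensors in $\mathbb C^2\otimes\mathbb C^2$. We make the following choices.

- For type II with $P$ quaternion, $\alpha$ maps onto the binary dihedral group $\mathbb Z/a\rtimes P$, and $\gamma$ onto $\mathrm{Dih}_b$.
- For $O_n^*$, $\alpha$ maps onto $O^*$. The image of $\gamma$ is $\mathrm{Dih}_{3n}$ if $3\mid n$, and $\mathrm{Dih}_n$ otherwise.
- For $SL_2(\mathbb F_5)$, $\alpha$ is faithful and $\gamma$ is trivial.

An element of prime order is trivial in one of the two representations and has no eigenvalue 1 in the other. So the action is free. This also realizes $Q_8\rtimes\mathbb Z/3^j$, which is a subgroup of $O^*_{3^{j-1}}$.

(23.2) On the cone $x^3+y^3+z^3+t^3=0$, the maps
$$g=(y,z,\omega x,t),\qquad h=(x,\omega y,\omega^2z,\omega t)$$
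generate $M_{27}$. Its elements of order 3 lie in $\langle g^3,h\rangle$, and each fixes only a coordinate axis. So the action is free.

(23.3) On the cone $\sum_{j=1}^5x_j^2=\sum_{j=1}^4i^jx_j^2=0$, the maps
$$g=(x_2,x_3,x_4,-x_1,x_5),\qquad h=(-x_1,x_2,-x_3,x_4,-x_5)$$
generate $M_{16}$. Its involutions are $g^4$, $h$ and $g^4h$. Each changes at least 3 signs, so the action is free.

**24 (Toric examples).** Let $\Pi$ be a convex lattice polygon with $\Pi=-\Pi$ and vertices $v_j$. Assume that its edge vectors $v_{j+1}-v_j$ are primitive and generate $\mathbb Z^2$. Let $Y$ be the toric variety of the cone over $\Pi\times\{1\}$, with the vertex removed. It is smooth and simply connected.

Write $(z_1,z_2,u)$ for the coordinates of the torus, and let $\mathbb C^*$ act on $u$. This makes $Y$ a pre-SE bundle. Criterion (22.1) applies to the torus of $S$ extended by $-1$.

Let $p$ be a prime and $w\in\mathbb Z^3$. The torus element $\exp(2\pi iw/p)$ acts freely if and only if $w$, $(v_j,1)$ and $(v_{j+1},1)$ are independent modulo $p$ for every $j$. In particular:

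1. $w=(0,0,1)$ acts freely if $p\nmid\det(v_j,v_{j+1})$ for every $j$.
2. $w=(w_0,0)$ acts freely if $p\nmid\det(w_0,v_{j+1}-v_j)$ for every $j$.

We use three polygons.

- The *hexagon* has vertices $\pm(1,0),\pm(0,1),\pm(1,1)$. Here $\det(v_j,v_{j+1})=1$.
- The *octagon* depends on an integer $Q\ge1$. Its vertices are $(2Q+1,0)$, $(Q+1,Q+1)$, $(0,2Q+1)$ and their reflections in the axes. Modulo $Q$, its edges are $(\pm1,0)$ or $(0,\pm1)$.
- The *dodecagon* depends on an odd $Q\ge3$. Its vertices are $(Q+1,0)$, $(Q,2Q+1)$, $(1,4Q)$, $(0,4Q+1)$ and their reflections in the axes. Modulo $Q$, its edges are $(\pm1,\pm1)$. The second coordinate of every edge is odd.

For the last two, $\det(v_j,v_{j+1})\equiv\pm1\bmod Q$.

*Type I with $d\ge2$.* Absorb $k$ into $n$. Use the hexagon for $d=3,6$, and the octagon with $Q=mn$ for $d=2,4$. Let $R$ be the rotation of order $d$ of the polygon.

For $d=2$, set $w_0=(1,1)$. Otherwise set $w_0=(R+\rho-\operatorname{tr}R)e_1$, where $e_1=(1,0)$. In all cases $Rw_0\equiv\rho w_0\bmod m$. For $d\ge3$ we have $\det(w_0,e_1)=\pm1$, and every edge is congruent to some $\pm R^je_1$. So (24.2) holds for every $p\mid m$, as it clearly does for $d=2$.

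Let $\mathbb Z/m$ act through $(w_0,0)$. Let a generator of $\mathbb Z/dn$ act by $R$ on $(z_1,z_2)$ and by a primitive $dn$th root of unity on $u$. The subgroup $\mathbb Z/m\times\mathbb Z/n$ acts freely by (24.1–2). Any other element rotates $\Pi$, so it moves every non-open torus orbit. On the open orbit it moves $u$.

*Type II with $P$ semidihedral.* Use the octagon with $Q=2abk$. Let $\mathbb Z/a$ act through $w_0=(1,1)$ and $\mathbb Z/b$ through $w_0=(1,-1)$. With $\zeta$ a primitive $N$th root of unity, set
$$x=(\zeta z_2,\zeta z_1,-u),\qquad y=(i/z_2,-i/z_1,u).$$
The relations in (2) hold. The elements of odd prime order and $x^{N/2}=(-z_1,-z_2,u)$ act freely by (24.1–2). The other involutions are $yx^j$ with $j$ odd. They act by $-1$ both on $\Pi$ and on $u$, so they act freely.

*Type II with $P$ dihedral.* Use the dodecagon with $Q=3abk$. Let $\mathbb Z/a$ act on $z_1$ and $\mathbb Z/b$ on $z_2$, and set
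$$x=(\zeta z_1,1/z_2,u),\qquad y=(1/z_1,z_2,-u).$$
The elements of prime order in the torus act freely by (24.1–2). For odd $j$, $yx^j$ acts by $-1$ on $\Pi$ and on $u$.

For even $j$, $yx^j$ preserves only the open orbit and the orbits of the vertices $(0,\pm(4Q+1))$. On these it changes the sign of the units $u$ and $u^{4Q+1}z_2^{\mp1}$ respectively.

If $N=2$, there is also the involution $x$. It preserves only the open orbit and the orbits of $(\pm(Q+1),0)$. There it changes the sign of $z_1$ and of $u^{Q+1}z_1^{\mp1}$.

**25 (The groups $V\rtimes\mathbb Z/3^j$, $S_4$ and $A_5$).** Here $G$ acts on $\mathbb P^1$ through $B\in\{A_4,S_4,A_5\}$, with cyclic kernel $N$. Choose a character $\psi$ of $G$ that is faithful on $N$ and trivial on the elements of prime order outside $N$. If $\Gamma=B$, take a faithful character of $\mathbb Z/k$. Otherwise take one of $G/V$.

Let $B$ act on the first factor of $\mathbb P^1_t\times\mathbb P^1_z$, and choose two distinct free orbits in $\mathbb P^1_t$. Blow up the points over the first orbit on $\Sigma_0=(z=0)$, and those over the second on $\Sigma_1=(z=\infty)$. Call the result $S$. Set $\Delta=(1-\frac1m)(\Sigma_0+\Sigma_1)$, where $m>|B|$ and $(m,|G|)=1$. Since $\Sigma_i^2=-|B|$, the class
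$$-(K_S+\Delta)\equiv\tfrac1m(\Sigma_0+\Sigma_1)+2F$$
is ample.

Let $Y$ be the orbifold canonical bundle minus its zero section, with the natural $G$-action twisted by $\psi$. It is smooth. An element of prime order outside $N$ fixes only the points of two smooth fibers, and it acts there as a reflection. So every element of prime order acts nontrivially on the fibers of the twisted line bundle $m(K_S+\Delta)$ over its fixed points. The action on $Y$ is therefore free.

Near a reducible fiber, $Y$ is toric, with rays $(0,\pm m,1)$, $(1,0,1)$ and $(1,1,1)$. These generate $\mathbb Z^3$, so loops in a general fiber of $Y\to\mathbb P^1$ are contractible in $Y$. Every fiber has a reduced component, so $\pi_1(Y)$ is generated by such loops [Nor83, Lemma 1.5]. Thus $Y$ is simply connected.

Let $h(t)$ be an invariant function whose divisor is the first orbit minus the second. The involution $z\mapsto h(t)/z$ is regular on $S$ and interchanges the sections. Together with $B$ and the scalings of $z$, it generates a group as in (22.1).

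**26 (Type III).** Let $U$ be the smooth affine surface $(zz'=1+t^{2q},\ t\ne0)$. With $\zeta$ a primitive $q$th root of unity, the following automorphisms of $U\times\mathbb C^*_u$ generate $\Gamma$:
$$a=(1/t,\ it^{-q}z,\ -it^{-q}z',\ iu),\qquad b=(-t,z',z,u),\qquad c=(\zeta t,z,z',u).$$
Here $b$ is central, $a$ inverts $c$, and $a^2=(t,-z,-z',-u)$.

Set $Q=qk$, $\ell=3Q+1$ and $m=4Q+2$. We compactify $U$ to an orbifold $(S,\Delta)$ over $\mathbb P^1_t$. First add the sections $\Sigma_0=(z=\infty)$ and $\Sigma_1=(z'=\infty)$, both with multiplicity $m$. Near $t=0$, use the toric orbifold in the coordinates $(t,z)$ given by the vectors
$$(0,m),\quad(1,\ell),\quad(2,0),\quad(1,-\ell),\quad(0,-m).\tag{26.1}$$
Near $t=\infty$, use its image under $a$. Then $G$ acts on $(S,\Delta)$.

The form $dt\wedge dz/(tz)$ trivializes $K_U$ and has logarithmic poles along the boundary. So $-(K_S+\Delta)$ is represented by an effective divisor whose support is $S\setminus U$. It is positive on the vertical boundary curves because the chain (26.1) is strictly convex. Since $\Sigma_i^2=-q-2\ell$, its degree on $\Sigma_i$ is $2-(q+2\ell)/m>0$. Hence it is ample. Criterion (22.1) applies to the group generated by $\bar G$ and the maps $(z,z')\mapsto(\lambda z,\lambda^{-1}z')$.

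Let $Y$ be the orbifold canonical bundle minus its zero section. It contains $U\times\mathbb C^*$. The action above is the natural one twisted by a character, so it extends to $Y$. Near $t=0$, $Y$ is toric, with rays $(v,1)$ for $v$ in (26.1). It is smooth, and it is simply connected as in (25).

It remains to check freeness. Conjugating by $a$, we may ignore the fiber over $t=\infty$.

- The isotropy orders of the $\mathbb C^*$-action divide $m$ or $2\ell$, so $\mathbb Z/k$ acts freely.
- Nontrivial powers of $c$ move every $t\ne0$. Over $t=0$ they act freely by (24.2), since the edges of (26.1) have second coordinate $\equiv-1\bmod q$.
- The involution $a^2$ changes the sign of $u$ over $U$, and of the units $u^mz$ and $u^mz'$ over the sections. Over $t=0$ it is the torus element with $w=(0,1,1)$. It acts freely there because no vector in (26.1) is congruent to $(0,1)$ modulo 2.
- The involutions $b$ and $a^2b$ move every $t\ne0$. Over $t=0$ they preserve only the orbit of $(2,0)$, where they change the sign of the unit $u^2/t$.

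All entries of Table 1 are now realized, and Theorem 3 is proved. ∎

We end with two examples showing that the hypotheses of Theorem 3 cannot be relaxed.

**Example 27.** *There is a positive Sasakian 5-manifold with fundamental group $(\mathbb Z/2)^3$.*

Let $T$ be a quartic Del Pezzo surface in diagonal form. Let $A$ be the group that changes the signs of an even number of $x_1,\dots,x_4$. The element $\kappa$ changing all four fixes the curve $C=(x_5=0)$. The other involutions have isolated fixed points off $C$. The group $A/\kappa$ acts faithfully on both factors of the quadric $T/\kappa$. Let $\pi:T\to\mathbb P^1$ be one of the two projections.

Every involution of $A$ acts by $-1$ on the fibers of $\mathcal O(C)\otimes\pi^*T_{\mathbb P^1}$ over its fixed points. This line bundle is ample. It is primitive, since it has degree 1 on the components of the singular fibers. So its circle bundle is a simply connected positive Sasakian manifold on which $A$ acts freely.

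**Example 28.** *For every prime $p\ge5$, there is an isolated klt threefold singularity whose link has fundamental group $(\mathbb Z/p)^2$.*

The singularity $xyz=x^p+y^p+z^p+w^p$ is isolated. Its hyperplane section $(w=0)$ is a cusp, hence log canonical, so the threefold is klt by inversion of adjunction. Let $(s,t)\in(\mathbb Z/p)^2$ act diagonally with exponents $(s,\ t,\ -s-t,\ s-t)$. A nontrivial element fixes at most a coordinate axis, so the action on the simply connected link is free. The quotient is the required singularity.
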